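\documentclass{amsart}

\usepackage{esint,amssymb,mathtools,amsthm,tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathcal{G}}
\newcommand\BB{\mathcal{B}}
\newcommand\one{\mathbf{1}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}

\title[A short proof for the Besov Dirichlet problem]{A short proof of well posedness of the Besov Dirichlet problem in domains with Ahlfors regular boundary}
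\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35J70, 46E35}
\keywords{Dirichlet problem, Besov spaces, Ahlfors regular, Hardy inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Barton, Mayboroda and Pacati on the Poisson-Dirichlet problem with Besov data in domains $\Omega\subset\R^n$ with $d$-Ahlfors regular boundary, in their full range of parameters. Only interior estimates are taken from elliptic regularity theory. The proof also shows that the weak local John condition suffices when $n-1<d<n$, as those authors conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{eqn:problem}
\left\{\begin{aligned}
Lu:=-\Div(A\nabla u)&=-\Div(\delta^{d+1-n}\vec H)&&\text{in }\Omega,\\
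u&=f&&\text{on }\Gamma:=\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ has a $d$-Ahlfors regular boundary, $0<d<n$, and $\delta=\dist(\cdot,\Gamma)$. The matrix $A$ is real and measurable, need not be symmetric, and satisfies
\begin{equation}\label{eqn:elliptic}
A(x)v\cdot v\geq\Lambda^{-1}\delta(x)^{d+1-n}|v|^2,\qquad |A(x)v|\leq\Lambda\,\delta(x)^{d+1-n}|v|
\end{equation}
for all $x\in\Omega$ and $v\in\R^n$. The boundary datum lies in a Besov space $\dot B^{s,p}_p(\Gamma)$, while $\vec H$ and $\nabla u$ are measured by
\begin{equation}\label{eqn:norm}
\|F\|_{L^p_{av,\beta,s}}=\biggl(\int_\Omega\biggl(\fint_{B_x}|F|^\beta\biggr)^{p/\beta}\delta(x)^{d-n+p-ps}\,dx\biggr)^{1/p},
\end{equation}
where $B_x=B(x,\delta(x)/2)$. For $p=\infty$ this means $\sup_x\delta(x)^{1-s}(\fint_{B_x}|F|^\beta)^{1/\beta}$.

In Lipschitz domains, Besov data were treated in \cite{JK95} for the Laplacian, in \cite{MMS10} for coefficients and normals close to VMO, and in \cite{BM16}, where the norms \eqref{eqn:norm} originate, for transversally independent coefficients. Energy solutions for boundaries of other dimensions were constructed in \cite{DFM21,DFM23}.

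Recently Barton, Mayboroda and Pacati \cite{BMPb} proved that \eqref{eqn:problem} is well posed, for a range of $s$ and $p$, for every $A$ satisfying \eqref{eqn:elliptic}. They extend $f$ to $\Omega$ and then invoke the case $f=0$, which is the subject of their monograph \cite{BMPa} of more than seventy pages. That work in turn relies on the boundary De Giorgi-Nash estimate, the continuous Dirichlet problem, elliptic measure and the Green function. We know of no other proof. Here we prove the whole result, including the case $f=0$ and the boundary H\"older decay, starting from the interior estimates.

The first theorem is the main theorem of \cite{BMPb}. Its terms are defined in Section~\ref{sec:dfn}. A \emph{boundary exponent} is an exponent of H\"older decay for solutions that vanish on a piece of~$\Gamma$. Such exponents exist (Lemma~\ref{lem:Holder}), and the De Giorgi-Nash exponent of \cite{BMPb} is one of them (Remark~\ref{rmk:alpha}).

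\begin{thm}\label{thm:main}
Let $n\geq2$ and $0<d<n$. Let $\Omega\subset\R^n$ be a connected open set with unbounded complement and $d$-Ahlfors regular boundary~$\Gamma$. If $d\geq n-1$, assume that $\Omega$ is a weak local John domain. Let $A$ satisfy \eqref{eqn:elliptic}, let $\alpha$ and $\alpha^*$ be boundary exponents for $L$ and $L^*$, and put
\[\fa=\max(\alpha,1-d),\qquad\fa^*=\max(\alpha^*,1-d).\]
Let $(p^+_{L^*})'<\beta<p^+_L$, where $p_L^+$ and $p^+_{L^*}$ are the Meyers exponents. Suppose that either
\begin{align*}
1\leq p\leq\infty&\quad\text{and}\quad\frac{1-\fa^*}{p}<s<\fa+\frac{1-\fa}{p},\qquad\text{or}\\
0<p<1&\quad\text{and}\quad1-\fa^*+\frac dp-d<s<1.
\end{align*}
Then for all $f\in\dot B^{s,p}_p(\Gamma)$ and $\vec H\in L^p_{av,\beta,s}$, the problem \eqref{eqn:problem} has exactly one solution with $\nabla u\in L^p_{av,\beta,s}$. It satisfies
\begin{equation}\label{eqn:main}
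\|\nabla u\|_{L^p_{av,\beta,s}}\leq C\|f\|_{\dot B^{s,p}_p(\Gamma)}+C\|\vec H\|_{L^p_{av,\beta,s}}
\end{equation}
with $C$ independent of $f$ and $\vec H$.
\end{thm}

For $d>n-1$, \cite{BMPa,BMPb} assume interior corkscrews and Harnack chains, which is a stronger hypothesis (Remark~\ref{rmk:John}). They conjecture that the weak local John condition is enough, and Theorem~\ref{thm:main} confirms this.

The same argument gives the extrapolation theorem of \cite{BMPb}. For $1<q<\infty$, say that $(D_q)$ holds for $L$ if there are $a$, $C_q>0$ with the following property. Whenever $f$ is Lipschitz with compact support, the solution of $Lv=0$ with boundary values $f$ and $\int_\Omega|\nabla v|^2\delta^{d+1-n}<\infty$ satisfies
\begin{equation}\label{eqn:Dq}
\|Nv\|_{L^q(\Gamma)}\leq C_q\|f\|_{L^q(\Gamma)},\qquad Nv(\xi):=\sup_{\substack{x\in\Omega\\|x-\xi|<(1+a)\delta(x)}}|v(x)|.
\end{equation}
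By convention, $(D_\infty)$ always holds.

\begin{thm}\label{thm:Lq}
Let $\Omega$, $A$, $\alpha$, $\alpha^*$ and $\beta$ be as in Theorem~\ref{thm:main}. Let $q$, $q^*\in(1,\infty]$ be such that $(D_q)$ holds for $L$ and $(D_{q^*})$ holds for $L^*$. Put
\[\fb=\max(\alpha,1-d+d/q^*),\qquad\fb^*=\max(\alpha^*,1-d+d/q),\]
and let $\mathcal H$ be the convex hull of
\[(0,0),\quad(\fb,0),\quad(0,1/q),\quad(1,1),\quad(1-\fb^*,1),\quad(1,1-1/q^*).\]
Then the conclusion of Theorem~\ref{thm:main} holds if either
\begin{align}
1\leq p\leq\infty&\quad\text{and}\quad(s\pm\varepsilon,1/p)\in\mathcal H\text{ for some }\varepsilon>0,\qquad\text{or}\label{eqn:range:large}\\
0<p<1&\quad\text{and}\quad1-\fb^*+\frac dp-d<s<1.\label{eqn:range:small}
\end{align}
\end{thm}

Theorem~\ref{thm:main} is the case $q=q^*=\infty$. Taking one or both of $q$, $q^*$ finite gives the three extrapolated regions of \cite{BMPb}. See Figure~\ref{fig:range}.

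\begin{figure}
\begin{tikzpicture}[scale=2.6,font=\small]
\begin{scope}
\fill[gray!45] (0,0)--(0.3,0)--(1,1)--(1,1.15)--(0.7,1)--cycle;
\draw[->] (-0.1,0)--(1.25,0) node[below] {$s$};
\draw[->] (0,-0.1)--(0,1.3) node[left] {$1/p$};
\node[below] at (0.3,0) {$\fa$};
\node[below right] at (1,1) {$(1,1)$};
\node[above] at (1,1.15) {$(1,1+\fa^*/d)$};
\node[left] at (0.72,1.03) {$(1-\fa^*,1)$};
\end{scope}
\begin{scope}[shift={(2,0)}]
\fill[gray!45] (0,0)--(0.3,0)--(1,0.8)--(1,1.15)--(0.7,1)--(0,0.2)--cycle;
\draw[->] (-0.1,0)--(1.25,0) node[below] {$s$};
\draw[->] (0,-0.1)--(0,1.3) node[left] {$1/p$};
\node[below] at (0.3,0) {$\fb$};
\node[left] at (0,0.2) {$1/q$};
\node[right] at (1,0.8) {$(1,1-1/q^*)$};
\node[above] at (1,1.15) {$(1,1+\fb^*/d)$};
\node[left] at (0.72,1.03) {$(1-\fb^*,1)$};
\end{scope}
\end{tikzpicture}
\caption{The pairs $(s,1/p)$ in Theorem~\ref{thm:main} (left) and Theorem~\ref{thm:Lq} (right): an open polygon together with its open bottom edge.}
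\label{fig:range}
\end{figure}

The proof studies a single nonnegative matrix. Its entry $K(Q,R)$ is the size, on the Whitney cube $Q$, of a solution with unit data on the Whitney cube~$R$. The maximum principle shows that the sum of $K(Q,R)$ over all cubes $R$ \emph{of one size} is bounded. Boundary decay improves this to
\begin{equation}\label{eqn:key}
\sum_{\substack{\ell(R)=2^k\\\diam(Q\cup R)\geq r}}K(Q,R)\leq C\Bigl(\frac{\ell(Q)}r\Bigr)^{\fb}.
\end{equation}
The whole pentagon, including its part with $p<1$, comes from \eqref{eqn:key}, its analogue for $L^*$, and elementary inequalities for sequences. Traces and uniqueness come from a Hardy inequality. We construct no Green function or elliptic measure, we need neither the duals nor the interpolation spaces of $L^p_{av,\beta,s}$, and all dimensions $n$ and $d$ are treated together.

Several ingredients are known ideas. Lemma~\ref{lem:Hardy} is a pointwise Hardy inequality of the kind proved by Koskela and Lehrb\"ack \cite{KL09}; compare also the boundary Poincar\'e inequality of \cite{BMPa}. Lemma~\ref{lem:Holder} uses Moser's logarithmic estimate \cite{Mos60}. Lemma~\ref{lem:entry} is a variational form of the upper bound for the Green function by elliptic measure \cite{CFMS81}, and \eqref{eqn:v:lower} is a form of Bourgain's lemma \cite{Bou87}. The resulting bound for $p=\infty$ is close to Ancona's strong barriers \cite{Anc86}; see \cite{Seo} for weighted estimates for the Laplacian based on superharmonic functions and Hardy's inequality. Matrices indexed by cubes are a standard tool for Besov spaces \cite{FJ90}. That $(D_q)$ controls the Poisson problem is shown, in tent spaces, in \cite{MPT,Man}. The plan of combining $L$ and $L^*$ by duality and convexity is already in \cite{BMPa}. Finally, our reduction to $f=0$ is that of \cite{BMPb}, and Lemma~\ref{lem:extension} condenses the extension estimates of that paper, which go back to \cite{JW84,DFM21}.

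\subsection{Outline of the paper}
Section~\ref{sec:dfn} fixes notation and states the results that we quote. Section~\ref{sec:trace} characterizes zero traces and extends Besov functions. Section~\ref{sec:matrix} proves \eqref{eqn:key} and the boundedness of~$K$. Section~\ref{sec:proof} deduces the theorems.

\section{Definitions and Preliminaries}\label{sec:dfn}

From now on $\Omega$, $A$, $\beta$, $q$ and $q^*$ are as in Theorem~\ref{thm:Lq}; in particular $1<\beta<\infty$. These hypotheses are symmetric under the exchange of $(L,\beta,q)$ with $(L^*,\beta',q^*)$, where $L^*=-\Div(A^T\nabla)$. Constants in $\lesssim$ and $\approx$ may depend on $\Omega$, $A$ and the fixed exponents, but not on functions, points, cubes or radii.

\subsection{Geometry and interior estimates}

Let $\sigma$ be $d$-dimensional Hausdorff measure on $\Gamma$, and let $\Delta(\xi,r)=\Gamma\cap B(\xi,r)$. Ahlfors regularity means that $\sigma(\Delta(\xi,r))\approx r^d$ for $\xi\in\Gamma$ and $0<r\leq\diam\Gamma$. If $\Gamma$ lies in a closed ball then so does $\Omega$, since its complement is unbounded. Hence $\delta\leq\diam\Gamma$ in $\Omega$, and $\diam\Omega\leq2\diam\Gamma$.

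\begin{defn}\label{dfn:John}
The set $\Omega$ is a \emph{weak local John domain} if there are $\theta$, $\lambda\in(0,1]$ and $N_0\geq2$ such that every $y\in\Omega$ has the following property. Some Borel set $F\subset\Gamma\cap B(y,N_0\delta(y))$ has $\sigma(F)\geq\theta\sigma(\Gamma\cap B(y,N_0\delta(y)))$, and for each $\xi\in F$ there is a path $\zeta:[0,T]\to\Omega\cup\{\xi\}$ from $\xi$ to $y$, parameterized by arc length, with $\delta(\zeta(t))\geq\lambda t$.
\end{defn}

\begin{rmk}\label{rmk:John}
Interior corkscrews and Harnack chains imply this condition. Indeed, given $\xi\in\Gamma\cap B(y,2\delta(y))$, join $y$ and the successive corkscrew points for $B(\xi,2^{-i}\delta(y))$, $i\geq1$, along Harnack chains. The $i$th piece has length $\lesssim2^{-i}\delta(y)$ and distance $\gtrsim2^{-i}\delta(y)$ from~$\Gamma$. If $d<n-1$, then $\Gamma$ does not separate $\R^n$, so $\Omega=\R^n\setminus\Gamma$ and $\Gamma$ is unbounded. Such a domain has corkscrews and Harnack chains by \cite[Lemmas 2.1 and 11.6]{DFM21}. Thus $\Omega$ is a weak local John domain in all cases.
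\end{rmk}

Equations are understood in the sense of distributions, for $u\in W^{1,1}_{loc}(\Omega)$. As in \cite{BMPb}, the boundary condition in \eqref{eqn:problem}, written $\Tr u=f$, means that $u$ is integrable on bounded subsets of $\Omega$ and
\[\lim_{r\to0}r^{-n}\int_{B(\xi,r)\cap\Omega}|u-f(\xi)|=0\quad\text{for $\sigma$-a.e. }\xi\in\Gamma.\]

On $B(y,\frac34\delta(y))$ the matrix $\delta(y)^{n-1-d}A$ is uniformly elliptic, so the classical interior theory applies. Let $B=B(y,r)\subset\Omega$, and let $u\in W^{1,2}_{loc}(B)$ solve $Lu=0$. By the estimates of Caccioppoli, De Giorgi, Nash and Moser \cite[Chapter~4]{HL11}, $u$ is continuous and
\begin{equation}\label{eqn:Moser}
\sup_{\frac12B}|u|+r\biggl(\fint_{\frac12B}|\nabla u|^2\biggr)^{1/2}\lesssim\fint_B|u|.
\end{equation}
If $u>0$, then Harnack's inequality $\sup_{\frac12B}u\lesssim\inf_{\frac12B}u$ holds as well. By \cite{Mey63} there is a \emph{Meyers exponent} $p_L^+\in(2,\infty]$ with the following property. If $2\leq\gamma<p_L^+$, $4B\subset\Omega$, and $u\in W^{1,2}(2B)$ solves $Lu=-\Div(\delta^{d+1-n}\vec H)$ in $2B$, then
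\begin{equation}\label{eqn:Meyers}
\biggl(\fint_B|\nabla u|^\gamma\biggr)^{1/\gamma}\lesssim\biggl(\fint_{2B}|\nabla u|^2\biggr)^{1/2}+\biggl(\fint_{2B}|\vec H|^\gamma\biggr)^{1/\gamma}.
\end{equation}

It is convenient to treat a function and its gradient together. On $\Omega$, put
\[Du=(u,\delta\nabla u),\qquad dm=\delta^{d+1-n}\,dx,\qquad d\mu=\delta^{-2}\,dm,\]
and let $W_0$ be the Hilbert space of all $u\in W^{1,2}_{loc}(\Omega)$ with $Du\in L^2(\mu)$.

\begin{defn}\label{dfn:exponent}
A number $\alpha\in(0,1]$ is a \emph{boundary exponent} for $L$ if
\begin{equation}\label{eqn:decay}
|u(x)|\lesssim\Bigl(\frac{\delta(x)}r\Bigr)^\alpha\sup_{B(x,r)\cap\Omega}|u|
\end{equation}
whenever $x\in\Omega$, $r>0$, $u\in W_0$, and $Lu=0$ in $B(x,r)\cap\Omega$.
\end{defn}

\subsection{Besov spaces on the boundary}

We use the definitions of \cite{BMPb}. Let $0<s<1$. For $1\leq p<\infty$, the space $\dot B^{s,p}_p(\Gamma)$ consists of the $f\in L^1_{loc}(\Gamma)$ for which
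\[\|f\|_{\dot B^{s,p}_p}^p=\int_\Gamma\int_\Gamma\frac{|f(\xi)-f(z)|^p}{|\xi-z|^{d+sp}}\,d\sigma(z)\,d\sigma(\xi)\]
is finite, and $\dot B^{s,\infty}_\infty(\Gamma)$ is the H\"older space $\dot C^s(\Gamma)$.

For $d/(d+s)<p<1$, put $s_1=s+d-d/p\in(0,1)$. A \emph{block of radius $\varrho$} is a function $b$ on $\Gamma$, supported in some $\Delta(z,\varrho)$, with $|b|\leq\varrho^{-d/2}$ and with Lipschitz constant at most $\varrho^{-d/2-1}$. Then $\|f\|^p_{\dot B^{s,p}_p}$ is the infimum of $\sum_i|t_i|^p\varrho_i^{d-dp/2-sp}$ over all expansions $f=\sum_it_ib_i$, convergent in $\dot B^{s_1,1}_1(\Gamma)$, in which $b_i$ is a block of radius~$\varrho_i$.

These norms do not see constants. In \eqref{eqn:problem} we fix a representative of~$f$.

\subsection{Whitney cubes and weighted averaged spaces}

Let $\G$ be the family of maximal dyadic cubes $Q\subset\Omega$ with $\dist(Q,\Gamma)\geq10\diam Q$. These cubes partition $\Omega$, and maximality gives $\dist(Q,\Gamma)\leq22\diam Q$. We write $x_Q$ for the center, $\ell(Q)$ for the side length, and $tQ$ for the open concentric cube of side $t\ell(Q)$. The $k$th \emph{layer} is $\G_k=\{Q\in\G:\ell(Q)=2^k\}$.

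The set $\widehat Q=\bigcup_{x\in Q}B_x$ contains $4Q$, has diameter $\approx\ell(Q)$, and $\delta\approx\ell(Q)$ on it. Write $Q\sim R$ if $\widehat Q$ meets $\widehat R$. In that case $\ell(Q)\approx\ell(R)$, and each $Q$ has boundedly many such neighbors~$R$.

The sets $\Delta_Q=\Gamma\cap B(x_Q,100\diam Q)$ satisfy $\sigma(\Delta_Q)\approx\ell(Q)^d$, and within one layer they have bounded overlap. Comparing measures, we find that for every ball $B$ of radius $r$,
\begin{equation}\label{eqn:count}
\#\{Q\in\G_k:Q\cap B\neq\emptyset\}\lesssim(1+2^{-k}r)^d.
\end{equation}
If the center of $B$ is within $r$ of $\Gamma$, then only layers with $2^k\leq r$ meet~$B$. For such balls and for $t>0$ we get
\begin{equation}\label{eqn:sum}
\sum_{Q\cap B\neq\emptyset}\ell(Q)^{d+t}\lesssim r^{d+t},\qquad\text{and in particular}\quad m(B\cap\Omega)\lesssim r^{d+1}.
\end{equation}

Note that $\mu(Q)\approx\ell(Q)^{d-1}$. For a function $F$ on $\Omega$ and a sequence $c=(c_Q)_{Q\in\G}$, put
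\[[F]_Q=[F]_{Q,\beta}=\biggl(\fint_Q|F|^\beta\,d\mu\biggr)^{1/\beta},\qquad\|c\|_{p,s}=\bigl\|\bigl(\ell(Q)^{d/p-s}c_Q\bigr)\bigr\|_{\ell^p(\G)},\]
and let $\|F\|_{p,s}$ be the norm of the sequence $([F]_Q)$. If $x\in Q$, then $Q\subset B_x\subset\bigcup_{R\sim Q}R$, and so $[F]_Q\lesssim(\fint_{B_x}|F|^\beta)^{1/\beta}\lesssim\sum_{R\sim Q}[F]_R$. Therefore
\begin{equation}\label{eqn:equiv}
\|F\|_{L^p_{av,\beta,s}}\approx\|\delta F\|_{p,s},\qquad0<p\leq\infty.
\end{equation}
Since $\ell^p\subset\ell^1$ for $p<1$, we also have
\begin{equation}\label{eqn:embed}
\|F\|_{1,s_1}\leq\|F\|_{p,s}\qquad\text{if }p<1\text{ and }s_1=s+d-d/p.
\end{equation}

Finally, fix $\xi_0\in\Gamma$ and let $\vartheta(t)=\min(1,(t-1)_+)$. The Lipschitz functions $\chi_i(x)=\vartheta(i\delta(x))\,(1-\vartheta(|x-\xi_0|/i))$, $x\in\Omega$, have compact support in $\Omega$ and satisfy $\delta|\nabla\chi_i|\leq4$. Hence
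\begin{equation}\label{eqn:cutoff}
|D(\chi_iu)|\leq5|Du|,\qquad D(\chi_iu)\to Du\ \text{ pointwise as }i\to\infty.
\end{equation}

\section{Traces and extensions}\label{sec:trace}

\subsection{Zero traces and Hardy's inequality}

We start with a pointwise estimate for the averages $\bar u(x)=\fint_{B_x}u$. It is the only place where the weak local John condition is used.

\begin{lem}\label{lem:Hardy}
Let $M_0=2/\lambda$. If $u\in W^{1,1}_{loc}(\Omega)$ and $\Tr u=0$, then for all $y\in\Omega$,
\[|\bar u(y)|\lesssim\delta(y)^{-d}\int_{U_y}|\nabla u|\,dm,\qquad U_y:=B(y,M_0\delta(y))\cap\Omega.\]
\end{lem}

\begin{proof}
The set $F$ of Definition~\ref{dfn:John} has $\sigma(F)\gtrsim\delta(y)^d$. Take a point $\xi\in F$ at which the trace vanishes, and its path~$\zeta$. Since $\lambda t\leq\delta(\zeta(t))\leq|\zeta(t)-\xi|\leq t$, we have $T\leq\delta(y)/\lambda$, and $\bar u(\zeta(t))\to0$ as $t\to0$. For $0<r<\delta(x)$, the average $\fint_{B(x,r)}u$ is a $C^1$ function of $(x,r)$ whose partial derivatives are bounded by $\fint_{B(x,r)}|\nabla u|$. Thus
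\[|\bar u(y)|\lesssim\int_0^Tt^{-n}\int_{B_{\zeta(t)}}|\nabla u(z)|\,dz\,dt.\]
If $z\in B_{\zeta(t)}$, then $z\in U_y$ and $\lambda t/2\leq\delta(z)\leq|z-\xi|\leq3t/2$. Integrating first in $t$ gives
\[|\bar u(y)|\lesssim\int_{U_y}|\nabla u(z)|\,\delta(z)^{1-n}\,\one_{\{|z-\xi|\leq3\delta(z)/\lambda\}}\,dz.\]
Now average over $\xi\in F$. The average of the indicator is $\lesssim\delta(z)^d/\delta(y)^d$.
\end{proof}

\begin{cor}\label{cor:Hardy}
Let $1\leq p\leq\infty$ and $s>0$, and let $u\in W^{1,1}_{loc}(\Omega)$ satisfy $\|\delta\nabla u\|_{p,s}<\infty$. Then $\Tr u=0$ if and only if $\|u\|_{p,s}<\infty$. In that case $\|u\|_{p,s}\lesssim\|\delta\nabla u\|_{p,s}$.
\end{cor}

\begin{proof}
Suppose that $\Tr u=0$. We bound $[u-\bar u(x_Q)]_Q$ by the Poincar\'e inequalities in $L^\beta(Q)$ and $L^1(B_{x_Q})$, and $\bar u(x_Q)$ by Lemma~\ref{lem:Hardy}. This gives
\[[u]_Q\lesssim\sum_RJ(Q,R)\,[\delta\nabla u]_R,\]
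where $J(Q,R)=(\ell(R)/\ell(Q))^d$ if $R$ meets $U_{x_Q}$, and $J(Q,R)=0$ otherwise. We have
\[\sum_RJ(Q,R)\ell(R)^s\lesssim\ell(Q)^s,\qquad\sum_Q\ell(Q)^{d-s}J(Q,R)\lesssim\ell(R)^{d-s}.\]
The first bound is \eqref{eqn:sum}. The second holds because the cubes $Q$ that contribute have $\ell(Q)\gtrsim\ell(R)$, and there are boundedly many in each layer. So $J$ is bounded for $\|\cdot\|_{\infty,s}$ and $\|\cdot\|_{1,s}$. By the Riesz-Thorin theorem it is bounded for $\|\cdot\|_{p,s}$.

Conversely, suppose that $\|u\|_{p,s}<\infty$, and let $I_r(\xi)=r^{-n}\int_{B(\xi,r)\cap\Omega}|u|$. The cubes that meet $B(\xi,r)$ have $\ell(Q)\leq r$ and total volume $\lesssim r^n$. If $p=\infty$, it follows that $I_r\lesssim r^s\|u\|_{\infty,s}$. If $p<\infty$, Jensen's inequality and the fact that $n>d-sp$ give
\[I_r(\xi)^p\lesssim\sum_{Q\cap B(\xi,r)\neq\emptyset}\Bigl(\frac{\ell(Q)}r\Bigr)^{d-sp}[u]_Q^p<\infty,\qquad\text{so}\quad\int_\Gamma I_r^p\,d\sigma\lesssim r^{sp}\|u\|_{p,s}^p.\]
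Hence $\sum_{i\geq0}I_{2^{-i}}(\xi)^p<\infty$ for a.e.~$\xi$. As $I_r\leq2^nI_{r'}$ for $r\leq r'\leq2r$, we get $I_r(\xi)\to0$ at these points.
\end{proof}

\subsection{Extension of Besov functions}

\begin{lem}\label{lem:extension}
Let $0<s<1$ and $d/(d+s)<p\leq\infty$. For each $f\in\dot B^{s,p}_p(\Gamma)$ there is a locally Lipschitz function $Ef$ on $\Omega$ with $\Tr Ef=f$ and $\|\delta\nabla Ef\|_{p,s}\lesssim\|f\|_{\dot B^{s,p}_p}$.
\end{lem}

\begin{proof}
Let
\[Ef(x)=\frac{\int_\Gamma\phi(x,\xi)f(\xi)\,d\sigma(\xi)}{\int_\Gamma\phi(x,\xi)\,d\sigma(\xi)},\qquad\phi(x,\xi)=(2\delta(x)-|x-\xi|)_+.\]
The denominator is $\approx\delta(x)^{d+1}$, the kernel is $3$-Lipschitz in $x$, and $E$ preserves constants. So for every $t\in\R$,
\begin{equation}\label{eqn:E}
|D(Ef-t)|\lesssim\fint_{\Delta_Q}|f-t|\,d\sigma\qquad\text{a.e. in }Q.
\end{equation}
Take $t=f(\xi)$ and sum over the cubes that meet $B(\xi,r)$, one layer at a time. Since $d<n$, we get
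\[r^{-n}\int_{B(\xi,r)\cap\Omega}|Ef-f(\xi)|\lesssim r^{-d}\int_{\Delta(\xi,Cr)}|f-f(\xi)|\,d\sigma.\]
Lebesgue's differentiation theorem now gives $\Tr Ef=f$.

By \eqref{eqn:E} again, $[\delta\nabla Ef]_Q\lesssim\osc_Qf:=\fint_{\Delta_Q}\fint_{\Delta_Q}|f(\xi)-f(z)|\,d\sigma\,d\sigma$. It remains to bound the norm $\|\cdot\|_{p,s}$ of the sequence $(\osc_Qf)$. For $p=\infty$ this is immediate. For $1\leq p<\infty$, Jensen's inequality gives
\[\sum_Q\ell(Q)^{d-sp}(\osc_Qf)^p\lesssim\int_\Gamma\int_\Gamma|f(\xi)-f(z)|^p\sum_{Q:\,\xi,z\in\Delta_Q}\ell(Q)^{-d-sp}\,d\sigma\,d\sigma.\]
The inner sum has boundedly many terms in each layer, all with $\ell(Q)\gtrsim|\xi-z|$. It is therefore $\lesssim|\xi-z|^{-d-sp}$, as required.

Let $p<1$, and let $b$ be a block of radius $\varrho$. For $Q\in\G_k$ we have $\osc_Qb\lesssim\varrho^{-d/2}\min(2^k/\varrho,(\varrho/2^k)^d)$. By \eqref{eqn:count}, $\osc_Qb\neq0$ for at most $C(1+\varrho/2^k)^d$ of these cubes. Thus
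\[\sum_Q\ell(Q)^{d-sp}(\osc_Qb)^p\lesssim\varrho^{d-dp/2-sp}\biggl(\sum_{2^k\leq\varrho}\Bigl(\frac{2^k}\varrho\Bigr)^{p-sp}+\sum_{2^k>\varrho}\Bigl(\frac{2^k}\varrho\Bigr)^{d-dp-sp}\biggr),\]
and both series are $\lesssim1$. The seminorm $\osc_Q$ is continuous on $\dot B^{s_1,1}_1$. So an expansion $f=\sum t_ib_i$ gives $(\osc_Qf)^p\leq\sum|t_i|^p(\osc_Qb_i)^p$, and the bound follows.
\end{proof}

\section{The Whitney matrix of the Poisson problem}\label{sec:matrix}

\subsection{Energy solutions}

Let $\BB(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi$. When $\beta=2$ we have $\|F\|_{2,1/2}\approx\|F\|_{L^2(\mu)}$. So by Corollary~\ref{cor:Hardy}, $W_0$ consists exactly of the functions with $\nabla u\in L^2(m)$ and $\Tr u=0$, and
\begin{equation}\label{eqn:coercive}
\BB(u,u)\approx\|Du\|^2_{L^2(\mu)}\qquad\text{for }u\in W_0.
\end{equation}
If $u\in W_0$ and $Lu=0$ in $B\cap\Omega$ for a ball $B$, then \eqref{eqn:cutoff} shows that $\BB(u,\varphi)=0$ for all $\varphi\in W_0$ that vanish outside a compact subset of~$B$.

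For $h\in L^2(\mu;\R^{1+n})$, the Lax-Milgram lemma gives a unique $Sh\in W_0$ with
\begin{equation}\label{eqn:S}
\BB(Sh,\varphi)=\int_\Omega h\cdot D\varphi\,d\mu\quad\text{for all }\varphi\in W_0,
\end{equation}
and $DS$ is bounded on $L^2(\mu)$. If $S^*$ is the corresponding operator for $L^*$, then
\begin{equation}\label{eqn:adjoint}
\int_\Omega g\cdot DSh\,d\mu=\BB(Sh,S^*g)=\int_\Omega h\cdot DS^*g\,d\mu.
\end{equation}

If $\psi$ is Lipschitz with compact support in $\R^n$, then $\nabla\psi\in L^2(m)$ by \eqref{eqn:sum}. So there is a unique $P\psi\in\psi+W_0$ with $\BB(P\psi,\varphi)=0$ for all $\varphi\in W_0$. By the above description of $W_0$, this is the solution $v$ in \eqref{eqn:Dq} for $f=\psi|_\Gamma$. The operator $P$ is linear, and for constants $t\geq0$,
\begin{equation}\label{eqn:max}
0\leq\psi\leq t\quad\Longrightarrow\quad0\leq P\psi\leq t.
\end{equation}
Indeed, $w=(P\psi-t)_+$ lies in $W_0$ because $w\leq|P\psi-\psi|$. Then $\BB(w,w)=\BB(P\psi,w)=0$, and so $w=0$. The same argument applies to $(-P\psi)_+$.

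\subsection{Decay at the boundary}

\begin{lem}\label{lem:Holder}
The operator $L$ has a boundary exponent.
\end{lem}

\begin{proof}
Let $y\in\Omega$ and $B=B(y,M_0\delta(y))$. Suppose that $u\in W_0$, that $Lu=0$ in $2B\cap\Omega$, and that $\sup_{2B\cap\Omega}|u|<1$. Put $w=\log(1-u)$ in $2B\cap\Omega$. Choose $\eta\in C_0^\infty(2B)$ with $\eta=1$ on $B$ and $|\nabla\eta|\lesssim1/\delta(y)$. Testing the equation with $\eta^2u/(1-u)\in W_0$ gives
\[\int_\Omega\eta^2A\nabla w\cdot\nabla w=2\int_\Omega\eta\,u\,A\nabla w\cdot\nabla\eta.\]
By the Cauchy-Schwarz inequality and \eqref{eqn:sum},
\[\int_{B\cap\Omega}|\nabla w|^2\,dm\lesssim\int_\Omega|\nabla\eta|^2\,dm\lesssim\delta(y)^{d-1},\qquad\text{so}\quad\int_{B\cap\Omega}|\nabla w|\,dm\lesssim\delta(y)^d.\]
Lemma~\ref{lem:Hardy}, applied to $\eta w\in W_0$, yields $|\bar w(y)|\lesssim1$. Harnack's inequality for $1-u$ yields $|w(y)-\bar w(y)|\lesssim1$. Hence $u(y)\leq\kappa$ for a constant $\kappa\in(0,1)$ that depends only on $\Omega$ and~$A$. Applying this to positive and negative multiples of $u$, we obtain $|u(y)|\leq\kappa\sup_{2B\cap\Omega}|u|$, without the normalization.

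Now let $u$, $x$ and $r$ be as in Definition~\ref{dfn:exponent}, and let $\delta(x)\leq\rho\leq r/(5M_0)$. Every $y\in B(x,\rho)\cap\Omega$ has $\delta(y)\leq2\rho$, and so
\[\sup_{B(x,\rho)\cap\Omega}|u|\leq\kappa\sup_{B(x,5M_0\rho)\cap\Omega}|u|.\]
Iteration gives \eqref{eqn:decay} with $\alpha=\min(1,\log(1/\kappa)/\log(5M_0))$.
\end{proof}

\begin{rmk}\label{rmk:alpha}
In the theorems of \cite{BMPb}, $\alpha\leq1$ is an exponent for which
\[\sup_{B(\xi,t)\cap\Omega}|u|\lesssim\Bigl(\frac t\rho\Bigr)^\alpha\rho^{-d-1}\int_{B(\xi,\rho)\cap\Omega}|u|\,dm,\qquad0<2t\leq\rho<\diam\Gamma,\]
for all solutions in $B(\xi,2\rho)\cap\Omega$ with finite energy and with zero trace on $\Delta(\xi,2\rho)$. Any such $\alpha$ is a boundary exponent. Indeed, \eqref{eqn:decay} is trivial if $r\leq16\delta(x)$. If $r\geq4\diam\Gamma$, then $Lu=0$ in all of $\Omega$ and so $u=0$. Otherwise, take $\xi\in\Gamma$ nearest to $x$, $t=2\delta(x)$ and $\rho=r/4$, and use \eqref{eqn:sum}.
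\end{rmk}

From now on $\alpha$ and $\alpha^*$ are arbitrary boundary exponents for $L$ and~$L^*$.

\subsection{Bounds for single entries}

Let $\mathcal U_R$ be the set of bounded $h:\Omega\to\R^{1+n}$ that vanish outside $R$ and satisfy $[h]_R\leq1$. For $Q$, $R\in\G$ define
\[K(Q,R)=\sup_{h\in\mathcal U_R}[DSh]_Q.\]
Let $K^*$ be defined in the same way from $L^*$ and~$\beta'$. By \eqref{eqn:adjoint} and the duality of $L^\beta$ and~$L^{\beta'}$,
\begin{equation}\label{eqn:dual}
\mu(Q)K(Q,R)=\mu(R)K^*(R,Q).
\end{equation}
Covering $Q$ by balls of radius $\ell(Q)/8$ and using \eqref{eqn:Moser} and \eqref{eqn:Meyers}, we see that
\begin{equation}\label{eqn:interior}
[Du]_Q\lesssim\fint_{2Q}|u|\qquad\text{if }u\in W^{1,2}(2Q)\text{ and }Lu=0\text{ in }2Q.
\end{equation}

We will compare $Sh$ with the following barriers. Let $M$ be a large constant. For $R\in\G$, choose a Lipschitz function $\psi_R$ with $\one_{B(x_R,M\ell(R))}\leq\psi_R\leq\one_{B(x_R,2M\ell(R))}$, and put $v_R=P\psi_R$. In $B(x_R,M\ell(R))\cap\Omega$, the function $\psi_R-v_R\in W_0$ equals $1-v_R$, which is a solution with values in $[0,1]$. So \eqref{eqn:decay} gives $1-v_R\lesssim M^{-\alpha}$ on $\widehat Q$ if $Q\sim R$. We fix $M$ so large that
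\begin{equation}\label{eqn:v:lower}
v_R\geq1/2\quad\text{on }\widehat Q\text{ whenever }Q\sim R.
\end{equation}
Within one layer the supports of the functions $\psi_R$ have bounded overlap. Applying \eqref{eqn:max} to finite sums of them gives
\begin{equation}\label{eqn:v:sum}
\sum_{R\in\G_k}v_R\lesssim1\quad\text{in }\Omega,\text{ uniformly in }k.
\end{equation}

\begin{lem}\label{lem:entry}
If $h\in\mathcal U_R$, then $|Sh|\lesssim v_R$ in $\Omega\setminus2R$. Moreover, $K(Q,R)\lesssim\fint_{2Q}v_R$ for all $Q$, $R\in\G$.
\end{lem}

\begin{proof}
Let $u=Sh$. We first show that $K(Q,R)\lesssim1$ if $Q\sim R$. By \eqref{eqn:dual} we may assume that $\beta\geq2$. Then $\|Du\|_{L^2(\mu)}^2\lesssim\mu(R)$, and so $\fint_{2Q}|Du|^2\lesssim1$. Write $h=(h_0,h')$ and
\[F(x)=\int_{-\infty}^{x_1}(h_0\delta^{d-1-n})(t,x_2,\dots,x_n)\,dt,\]
where the integrand is zero outside~$R$. Then $Lu=-\Div(\delta^{d+1-n}\vec H)$ with $\vec H=h'/\delta-\delta^{n-1-d}Fe_1$, and $\fint_{2Q}|\delta\vec H|^\beta\lesssim1$ by H\"older's inequality in~$t$. Now \eqref{eqn:Meyers} gives $[\delta\nabla u]_Q\lesssim1$, and Poincar\'e's inequality gives $[u]_Q\lesssim1$.

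We return to general $\beta$. What we have just proved implies that $\fint_{4R}|u|\lesssim1$. Since $Lu=0$ outside $\overline R$, \eqref{eqn:Moser} gives a constant $C_1$ with $|u|\leq C_1$ on $3R\setminus\frac32R$. By \eqref{eqn:v:lower}, $|u|\leq2C_1v_R$ on that set. Therefore
\[w=(\pm u-2C_1v_R)_+\,\one_{\Omega\setminus2R}\]
lies in $W^{1,2}_{loc}(\Omega)$. It has finite energy and $0\leq w\leq|u|$, so $w\in W_0$. As $Dw=0$ on $R$,
\[\BB(w,w)=\pm\BB(u,w)-2C_1\BB(v_R,w)=0.\]
Thus $w=0$, which is the first claim. The second claim follows from the first and \eqref{eqn:interior} if $Q\not\sim R$. If $Q\sim R$, it follows from \eqref{eqn:v:lower} and the bound $K(Q,R)\lesssim1$.
\end{proof}

\subsection{Sums over a layer}

Let $\ell^p_k$ be the $L^p$ space on $\G_k$ for which each cube has mass~$2^{kd}$. Let $K_{jk}$ be the block of $K$ with $Q\in\G_j$ and $R\in\G_k$, and let $\|K_{jk}\|_p$ be its norm from $\ell^p_k$ to~$\ell^p_j$.

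\begin{cor}\label{cor:layer}
Uniformly in $j$ and $k$, we have $\|K_{jk}\|_\infty\lesssim1$ and $\|K_{jk}\|_q\lesssim1$.
\end{cor}

\begin{proof}
The first bound follows from Lemma~\ref{lem:entry} and \eqref{eqn:v:sum}. For the second we may assume that $q<\infty$ and that $a\leq1$ in \eqref{eqn:Dq}. Let $c\geq0$ be a finitely supported sequence on $\G_k$, and put $\psi=\sum c_R\psi_R$ and $v=P\psi$. Lemma~\ref{lem:entry} gives $(Kc)_Q\lesssim\sup_{2Q}v$. If $x\in2Q$ and $\hat x\in\Gamma$ is nearest to $x$, then $Nv\geq v(x)$ on $\Delta(\hat x,a\delta(x))\subset\Delta_Q$. By bounded overlap and \eqref{eqn:Dq},
\[2^{jd}\sum_{Q\in\G_j}(Kc)_Q^q\lesssim\sum_{Q\in\G_j}\int_{\Delta_Q}(Nv)^q\,d\sigma\lesssim\int_\Gamma\psi^q\,d\sigma\lesssim2^{kd}\sum_{R\in\G_k}c_R^q.\qedhere\]
\end{proof}

The bound for the adjoint improves the decay of solutions to $Lu=0$.

\begin{lem}\label{lem:improve}
The number $\fb=\max(\alpha,1-d+d/q^*)$ is a boundary exponent for~$L$.
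\end{lem}

\begin{proof}
The claim does not involve $\beta$, so we take $\beta=2$. By density, $[DSh]_Q\leq\sum_RK(Q,R)[h]_R$ then holds for all $h\in L^2(\mu)$.

Let $u$, $x$ and $r$ be as in Definition~\ref{dfn:exponent}. We may assume that $r\geq100\delta(x)$ and that $\sup_{B(x,r)\cap\Omega}|u|=1$. Let $B=B(x,r/4)$, and choose $\eta\in C_0^\infty(B)$ with $\eta=1$ on $\frac12B$ and $|\nabla\eta|\lesssim1/r$. For $\varphi\in W_0$ we have $\BB(u,\eta\varphi)=0$, and so
\[\BB(\eta u,\varphi)=\int_\Omega u\,A\nabla\eta\cdot\nabla\varphi-\int_\Omega\varphi\,A\nabla u\cdot\nabla\eta.\]
Thus $\eta u=Sh$ for some $h$ with $|h|\lesssim(\delta/r)|Du|\one_B$. If $R$ meets $B$, then $2R\subset B(x,r/2)$. So \eqref{eqn:decay} and \eqref{eqn:interior} give $[h]_R\lesssim(\ell(R)/r)^{1+\alpha}$.

Let $Q$ meet $B_x$. Then $\ell(Q)\approx\delta(x)$ and $\eta=1$ on~$Q$. By \eqref{eqn:dual},
\[[u]_Q\lesssim\frac{\ell(Q)^{1-d}}r\sum_{2^k\leq r}\Bigl(\frac{2^k}r\Bigr)^\alpha\sum_{\substack{R\in\G_k\\R\cap B\neq\emptyset}}2^{kd}K^*(R,Q).\]
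By Corollary~\ref{cor:layer} for $L^*$, the column $K^*(\cdot,Q)$ has norm $\lesssim\ell(Q)^{d/q^*}$ in $\ell^{q^*}_k$. By H\"older's inequality and \eqref{eqn:count}, the inner sum is thus $\lesssim r^{d-d/q^*}\ell(Q)^{d/q^*}$. Hence $[u]_Q\lesssim(\delta(x)/r)^{1-d+d/q^*}$. By \eqref{eqn:Moser} on $B_x$, the same bound holds for $|u(x)|$.
\end{proof}

\begin{lem}\label{lem:key}
The estimate \eqref{eqn:key} holds for all $Q\in\G$, $k\in\Z$ and $r>0$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:layer} we may assume that $r\geq30\diam Q$. Let $\mathcal F$ be a finite set of cubes $R\in\G_k$ with $\diam(Q\cup R)\geq r$. For $R\in\mathcal F$ let $u_R=Sh_R$, where $h_R\in\mathcal U_R$.

Fix $x\in2Q$. No cube $2R$ with $R\in\mathcal F$ meets $B(x,r/2)$. Otherwise we would have $9\diam R\leq\delta(x)+r/2\leq24\diam Q+r/2$, so $\diam R\leq r/6$, and then
\[\diam(Q\cup R)\leq2\diam Q+r/2+2\diam R<r.\]
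Thus, for any choice of signs, $\sum_{\mathcal F}\pm u_R\in W_0$ is a solution in $B(x,r/2)\cap\Omega$. It is bounded there by a constant, by Lemma~\ref{lem:entry} and \eqref{eqn:v:sum}. Choosing the signs of the numbers $u_R(x)$ and applying Lemma~\ref{lem:improve}, we get $\sum_{\mathcal F}|u_R(x)|\lesssim(\ell(Q)/r)^\fb$. By \eqref{eqn:interior},
\[\sum_{R\in\mathcal F}[Du_R]_Q\lesssim\fint_{2Q}\sum_{R\in\mathcal F}|u_R|\lesssim\Bigl(\frac{\ell(Q)}r\Bigr)^\fb.\]
Take the supremum over the $h_R$ and over~$\mathcal F$.
\end{proof}

\subsection{Boundedness of the matrix}

\begin{prp}\label{prp:matrix}
If \eqref{eqn:range:large} or \eqref{eqn:range:small} holds, then $\|Kc\|_{p,s}\lesssim\|c\|_{p,s}$ for all sequences $c\geq0$.
\end{prp}

\begin{proof}
\emph{The case $p\geq1$.} Let $\mathcal P$ be the set of points $(t,\tau)\in\R\times[0,1]$ for which $\|K_{jk}\|_{1/\tau}\lesssim2^{(j-k)t}$ uniformly in $j$ and~$k$. Define $\mathcal P^*$ likewise from~$K^*$. These sets are convex by the Riesz-Thorin theorem.

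By Corollary~\ref{cor:layer}, $\mathcal P$ contains $(0,0)$ and $(0,1/q)$. By \eqref{eqn:key} with $r=2^k$, it contains $(\fb,0)$. In the same way $\mathcal P^*$ contains $(0,0)$, $(0,1/q^*)$ and $(\fb^*,0)$. By \eqref{eqn:dual}, the entries of the adjoint of $K_{jk}$ are comparable to those of $2^{j-k}K^*_{kj}$. So $(t,\tau)\in\mathcal P^*$ implies $(1-t,1-\tau)\in\mathcal P$. It follows that $\mathcal H\subset\mathcal P$.

Now \eqref{eqn:range:large} gives
\[2^{-js}\|K_{jk}\|_p\,2^{ks}\lesssim2^{-\varepsilon|j-k|}.\]
Since $\|c\|_{p,s}$ is the $\ell^p(\Z)$ norm of $k\mapsto2^{-ks}\|c\|_{\ell^p_k}$, Young's convolution inequality on $\Z$ finishes this case.

\emph{The case $p<1$.} Since $t\mapsto t^p$ is subadditive, it suffices to show that for $R\in\G_k$,
\[\Sigma:=\sum_Q\ell(Q)^{d-sp}K(Q,R)^p\lesssim2^{k(d-sp)}.\]
Let $\mathcal F_{ij}$ be the set of $Q\in\G_j$ with $2^i\leq\diam(Q\cup R)<2^{i+1}$. It is empty unless $i\geq\max(j,k)$, and $\#\mathcal F_{ij}\lesssim2^{(i-j)d}$ by \eqref{eqn:count}. H\"older's inequality and \eqref{eqn:key} for $K^*$ give
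\[\sum_{Q\in\mathcal F_{ij}}K^*(R,Q)^p\lesssim2^{(i-j)d(1-p)}\,2^{(k-i)\fb^*p}.\]
By \eqref{eqn:dual}, $K(Q,R)\approx2^{(k-j)(d-1)}K^*(R,Q)$ for $Q\in\G_j$. Collecting the exponents, we get
\[\Sigma\lesssim2^{k(d-sp)}\sum_{i\geq k}2^{-(i-k)p\,(s-1+\fb^*-d/p+d)}\sum_{j\leq i}2^{-(i-j)p(1-s)}.\]
The two inequalities for $s$ in \eqref{eqn:range:small} say exactly that these two series converge.
\end{proof}

\section{The matrix bound implies well posedness}\label{sec:proof}

In this section $s$ and $p$ satisfy \eqref{eqn:range:large} or \eqref{eqn:range:small}. In the second case $1-\fb^*<s_1<1$, so \eqref{eqn:range:large} holds with $(s_1,1)$ in place of $(s,p)$. In both cases $0<s<1$ and $p>d/(d+s)$.

\begin{prp}\label{prp:Poisson}
Let $h:\Omega\to\R^{1+n}$ satisfy $\|h\|_{p,s}<\infty$. There is exactly one $u\in W^{1,1}_{loc}(\Omega)$ such that $\|\delta\nabla u\|_{p,s}<\infty$, $\Tr u=0$, and
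\begin{equation}\label{eqn:weak}
\BB(u,\varphi)=\int_\Omega h\cdot D\varphi\,d\mu\quad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
It satisfies $\|Du\|_{p,s}\lesssim\|h\|_{p,s}$.
\end{prp}

\begin{proof}
\emph{Existence.} Enumerate $\G$. Let $h_i$ equal $h$ at those points of the first $i$ cubes where $|h|\leq i$, and let $h_i=0$ elsewhere. For $i'>i$,
\[[DSh_{i'}-DSh_i]_Q\leq\sum_RK(Q,R)[h-h_i]_R.\]
By Proposition~\ref{prp:matrix}, $\sum_RK(Q,R)[h]_R<\infty$. So the right side tends to $0$ as $i\to\infty$, by dominated convergence. Hence $Sh_i$ converges in $W^{1,\beta}_{loc}(\Omega)$ to a function $u$ that satisfies \eqref{eqn:weak} and $[Du]_Q\leq\sum_RK(Q,R)[h]_R$. Proposition~\ref{prp:matrix} gives $\|Du\|_{p,s}\lesssim\|h\|_{p,s}$. Corollary~\ref{cor:Hardy}, combined with \eqref{eqn:embed} if $p<1$, gives $\Tr u=0$.

\emph{Uniqueness.} Let $u$ be a solution for $h=0$. By \eqref{eqn:embed} we may assume that $p\geq1$. Then $\|Du\|_{p,s}<\infty$ by Corollary~\ref{cor:Hardy}. Let $g$ be bounded and supported in one Whitney cube, and let $w=S^*g$. The hull $\mathcal H$ for $L^*$ is the image of that for $L$ under $(t,\tau)\mapsto(1-t,1-\tau)$. So Proposition~\ref{prp:matrix} for $K^*$ shows that the sequence $([Dw]_{Q,\beta'})$ has finite norm $\|\cdot\|_{p',1-s}$. By H\"older's inequality,
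\[\int_\Omega|Du|\,|Dw|\,d\mu\lesssim\sum_Q\ell(Q)^{d-1}[Du]_{Q,\beta}\,[Dw]_{Q,\beta'}<\infty.\]
Since $u\in W^{1,\beta}_{loc}$ and $w\in W^{1,\beta'}_{loc}$, mollification lets us test the equation for $u$ with $\chi_iw$, and the equation for $w$ with $\chi_iu$. This gives
\[\BB(u,\chi_iw)=0,\qquad\BB(\chi_iu,w)=\int_\Omega g\cdot D(\chi_iu)\,d\mu.\]
By \eqref{eqn:cutoff} and dominated convergence, both left sides tend to $\BB(u,w)$. Thus $\int g\cdot Du\,d\mu=0$ for all such $g$, and so $u=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:Lq}]
It suffices to prove Theorem~\ref{thm:Lq}. Put
\[h=\bigl(0,\ \delta\vec H-\delta^{n-d}A\nabla Ef\bigr).\]
By \eqref{eqn:elliptic}, \eqref{eqn:equiv} and Lemma~\ref{lem:extension}, both $\|h\|_{p,s}$ and $\|\delta\nabla Ef\|_{p,s}$ are bounded by the right side of \eqref{eqn:main}. A function $u$ solves \eqref{eqn:problem} if and only if $u-Ef$ has zero trace and satisfies \eqref{eqn:weak}. Existence, uniqueness and \eqref{eqn:main} now follow from Proposition~\ref{prp:Poisson} and \eqref{eqn:equiv}.
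\end{proof}

\begin{rmk}
If $d\geq1$, then $\fa=\alpha$ and $\fa^*=\alpha^*$. In that case the proof of Theorem~\ref{thm:main} needs neither Lemma~\ref{lem:improve} nor the second bound of Corollary~\ref{cor:layer}.
\end{rmk}

\end{document}
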